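# A short proof of the limit theorem for the maximum of a branching random walk with stretched exponential tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyszewski, Gantert and Höfelsauer found the second-order behaviour of the maximum of a branching random walk whose steps have tail $ae^{-\lambda u^r}$, $0<r<1$. There are three regimes: $r<2/3$, $r=2/3$ and $r>2/3$. We derive all three from one tail estimate, which has a short proof that does not distinguish between them. Apart from textbook measure-theoretic probability, the only result used is the Kesten–Stigum theorem. The original hypotheses on the lower tail of the steps are not needed.

## 1. Introduction

### The theorem

Consider a Galton–Watson tree with generation sizes $Z_n$, where $Z_0=1$ and
$$m=\mathbb E Z_1>1,\qquad \mathbb E[Z_1\log^+Z_1]<\infty. \tag{1}$$
By the Kesten–Stigum theorem [8], [2, Section I.10], $m^{-n}Z_n$ converges almost surely and in $L^1$ to a limit $W$, and $W>0$ almost surely on survival. We write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation conditioned on survival.

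Each vertex $v$ other than the root carries a step $X_v$. The steps are independent copies of a random variable $X$, independent of the tree. We assume that for some $a,\lambda>0$ and $r\in(0,1)$,
$$\mathbb EX=0,\qquad \mathbb EX^2=1,\qquad \bar F(u):=\mathbb P(X>u)\sim ae^{-\lambda u^r}\quad(u\to\infty). \tag{2}$$
The *line* of a vertex $w$ consists of $w$ and its ancestors other than the root. Let $S_w$ be the sum of the steps on this line and let $|w|$ be the generation of $w$. Put
$$M_n=\max_{|w|=n}S_w,\qquad \max\emptyset=-\infty,$$
and
$$\alpha=\Big(\frac{\log m}{\lambda}\Big)^{1/r},\qquad \sigma=\frac{\alpha^{1-r}}{\lambda r},\qquad \rho=\sum_{j\ge0}m^{-j}\,\mathbb P(Z_j>0).$$

**Theorem.** *Assume (1) and (2).*

*(i) If $r<2/3$, then for every $x\in\mathbb R$,*
$$\mathbb P^*\Big(\frac{M_n-\alpha n^{1/r}}{\sigma n^{1/r-1}}\le x\Big)\longrightarrow \mathbb E^*\exp\{-a\rho We^{-x}\}.$$

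*(ii) If $r=2/3$, then for every $x\in\mathbb R$,*
$$\mathbb P^*\Big(\frac{M_n-\alpha n^{3/2}}{\sigma \sqrt n}\le x\Big)\longrightarrow \mathbb E^*\exp\{-a\rho We^{-x+\sigma^{-2}/2}\}.$$

*(iii) If $r>2/3$, then $\mathbb P^*$-almost surely,*
$$\frac{M_n-\alpha n^{1/r}}{n^{2-1/r}}\longrightarrow\frac{r\log m}{2\alpha}.$$

This is the main theorem of Dyszewski, Gantert and Höfelsauer [6, Theorem 3.1]. They assume in addition that $X$ has all moments if $r\le 2/3$, and that its lower tail obeys a stretched exponential bound if $r>2/3$. Their Theorem 3.2, on almost sure envelopes, is a separate result and is not treated here.

### Earlier proofs

Gantert [7] proved the first-order result $M_n/n^{1/r}\to\alpha$. I know of two earlier routes to the second-order statements.

The original proof [6] argues separately in each regime.

- For $r<2/3$ it splits the particles into four classes and compares $M_n$ with the largest step.
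- For $r=2/3$ it also decouples the lines that carry large steps and proves convergence of a marked point process.
- For $r>2/3$ it uses a moderate deviation theorem, lower deviation theorems for Galton–Watson processes, and a further four-part estimate for the random walk.

Later, Dyszewski and Gantert [5] proved convergence of the whole extremal point process, for all $r$ and for more general tails, assuming moments up to order $\lfloor(2-r)/(1-r)\rfloor$. Their result contains (i) and (ii). For $r>2/3$ it gives a finer limit in law, which we do not reprove. Their proof develops precise large deviation asymptotics for the random walk and then trims and decouples the tree. The more recent papers [3] and [9] concern heavier tails and multi-type processes.

### What is new

The contribution is the proof. Near $\alpha n^{1/r}$, the tail of $X$ is almost exponential, with a small rate $\theta$. Integrating out the largest step on a line therefore leaves an exponential moment of the other steps. This moment factorises and is approximately $e^{n\theta^2/2}$. The three regimes correspond to $n\theta^2$ tending to $0$, to $\sigma^{-2}$ or to $\infty$.

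We carry out this computation in the right tail of the maximum, where a union bound and a union of disjoint events give matching bounds. The branching property then yields the theorem. The proof needs no point processes, no decoupling of lines, no large or moderate deviation theorem, and no central limit theorem.

It also shows that finite variance is the only condition needed on the lower tail. For $r<1/2$ this already follows from [5].

Several ingredients are borrowed ideas, although all are proved below. Truncated exponential moments are classical for such tails [10, 7]. Truncating at a level that no line exceeds twice is used in [6]. The count of ancestors that produces $\rho$ goes back to Durrett [4]. Passing from a tail estimate to a limit law by conditioning on an early generation is familiar from the light-tailed theory [1].

## 2. The tail estimate

All limits are as $n\to\infty$, all inequalities are for large $n$, and all $o(\cdot)$ and $O(\cdot)$ terms are deterministic. We suppress the dependence on $n$ in
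$$b=\alpha n^{1/r},\qquad \theta=\lambda rb^{r-1}=\frac1{\sigma n^{1/r-1}},\qquad L=n\theta^2=\sigma^{-2}n^{3-2/r},\qquad \Delta=(1+L)\log\log n.$$
The definitions give
$$\lambda b^r=\frac{\theta b}{r}=n\log m,\qquad n\theta=\frac{r\log m}{\alpha}\,n^{2-1/r}. \tag{3}$$
Since $(1+L)/n=1/n+\theta^2$ decays like a power of $n$,
$$1+L=o(\Delta),\qquad \Delta=o(n),\qquad \Delta^2/n=o(1+L). \tag{4}$$

**Proposition.** *Let $x=x_n$ be real numbers with $|x|=O(1+L)$, and let $k=k_n=o(n)$ be nonnegative integers. Then*
$$m^k\,\mathbb P\big(M_{n-k}>b+x/\theta\big)\le a\rho\,e^{L/2-x+o(1+L)}. \tag{5}$$
*If moreover $m^k\ge e^{2\Delta}$, then (5) holds with equality.*

For $r\le2/3$ the sequence $L$ is bounded, so the error $o(1+L)$ is $o(1)$.

We prove the Proposition in Sections 3 and 4 and deduce the Theorem in Section 5.

## 3. Two lemmas

Put $s_0=2^{1-r}/r$, and fix $p$ with $1/r<p<s_0$. The first lemma concerns the large step. Define the nondecreasing function
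$$G(z)=m^n\,\bar F(b-z/\theta),$$
with the conventions $G(-\infty)=e^{-\infty}=0$.

**Lemma 1.** *(a) Uniformly for $|z|\le\Delta$, we have $G(z)=ae^{z+o(1+L)}$.*

*(b) There is a constant $c>0$ such that for all $|z|>\Delta$,*
$$\max\{G(z),e^z\}\le e^{-c\Delta}(1+e^{pz}).$$

*Proof.* (a) By (3) and (4), uniformly for $|z|\le\Delta$,
$$\lambda(b-z/\theta)^r=n\log m\,\Big(1-\frac{z}{rn\log m}\Big)^r=n\log m-z+O(\Delta^2/n).$$
Now use (2) and $\Delta^2/n=o(1+L)$.

(b) If $z<-\Delta$, then $e^z\le e^{-\Delta}$ and $G(z)\le G(-\Delta)=e^{-\Delta+o(\Delta)}$.

Let $z>\Delta$. By (2) there is $C\ge1$ such that $\bar F(u)\le Ce^{-\lambda u_+^r}$ for all real $u$. For $u\le b$ we have $\lambda u_+^r\ge\lambda b^{r-1}u=\theta u/r$. Taking $u=b-z/\theta$ and using (3) gives $G(z)\le Ce^{z/r}$. Hence
$$\max\{G(z),e^z\}\le Ce^{z/r}\le Ce^{-(p-1/r)\Delta}e^{pz}.$$
So any positive $c<\min\{1,p-1/r\}$ works. ∎

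The second lemma concerns the other steps. We *kill* steps larger than $b/2$ by setting
$$\hat X=\begin{cases}X,&X\le b/2,\\-\infty,&X>b/2,\end{cases}$$
and we define $\hat X_v$ in the same way. Let $\hat S_j$ be a sum of $j$ independent copies of $\hat X$. Let $\hat M_j$ be the maximum in generation $j$ of the branching random walk with steps $\hat X_v$. Thus $\hat S_0=\hat M_0=0$. Put
$$\varphi(s)=\mathbb Ee^{s\theta\hat X}.$$

**Lemma 2.** *For each fixed $s\in(0,s_0)$,*
$$\text{(a)}\quad \varphi(s)=1+(1+o(1))\frac{s^2\theta^2}{2},\qquad\qquad \text{(b)}\quad \sum_{j\ge0}m^{-j}\,\mathbb Ee^{s\theta\hat M_j}\longrightarrow\rho.$$

*Proof.* (a) Let
$$R=\frac{e^{s\theta\hat X}-1-s\theta X}{(s\theta)^2}.$$
Then $\varphi(s)=1+(s\theta)^2\,\mathbb ER$, and $R\to X^2/2$ pointwise. We claim that
$$|R|\le X^2\exp\{(s/s_0)\lambda X_+^r\}.$$
If $X\le b/2$, Taylor's formula gives $|R|\le X^2e^{s\theta X_+}$, and
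$$s\theta X_+=sr\lambda\,(X_+/b)^{1-r}X_+^r\le(s/s_0)\lambda X_+^r.$$
If $X>b/2$, then $s\theta X\ge s\theta b/2\ge2$, so $|R|=(1+s\theta X)/(s\theta)^2\le X^2$. This proves the claim.

The bound is integrable by (2), because $s<s_0$. Dominated convergence gives $\mathbb ER\to1/2$.

(b) Fix $q>1$ with $qs<s_0$, and fix $\beta\in(m^{1/q},m)$. Bound the maximum in $e^{qs\theta\hat M_j}$ by the sum over generation $j$. Since $\varphi(qs)\to1$, we get, for large $n$ and all $j$ simultaneously,
$$\big\|e^{s\theta\hat M_j}\big\|_{L^q}\le\big(m\varphi(qs)\big)^{j/q}\le\beta^j. \tag{6}$$
For fixed $j$, the first $j$ generations contain finitely many steps. As $b\to\infty$ and $\theta\to0$, it follows that $e^{s\theta\hat M_j}\to\mathbf 1_{\{Z_j>0\}}$ almost surely. By (6) these variables are uniformly integrable in $n$, so their means tend to $\mathbb P(Z_j>0)$. Also by (6), the $j$th term of the series is at most $(\beta/m)^j$. We may therefore pass to the limit term by term. ∎

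## 4. Proof of the Proposition

Write $\ell=n-k$ and $t=b+x/\theta$. For $0\le j<\ell$, take $\hat S_{\ell-j-1}$ and $\hat M_j$ independent and set
$$\zeta_j=\theta\big(\hat S_{\ell-j-1}+\hat M_j\big)-x.$$
Let $s\in\{1,p\}$. Lemma 2(a) and $\ell\sim n$ give
$$\mathbb Ee^{s\zeta_0}=e^{-sx}\varphi(s)^{\ell-1}=e^{s^2L/2-sx+o(L)}. \tag{7}$$
Since $\varphi(s)\ge1$, we have $\mathbb Ee^{s\zeta_j}\le\mathbb Ee^{s\zeta_0}\,\mathbb Ee^{s\theta\hat M_j}$. So Lemma 2(b) gives
$$\sum_{j<\ell}m^{-j}\,\mathbb Ee^{s\zeta_j}\le\rho\,e^{s^2L/2-sx+o(1+L)}. \tag{8}$$

### Upper bound

For a vertex $v$ with $1\le|v|\le\ell$, define
$$U_v=\max_w\ \sum_{v'\text{ on the line of }w,\ v'\ne v}\hat X_{v'},$$
where $w$ ranges over the descendants of $v$ in generation $\ell$. Here and below, a vertex counts as its own descendant.

Suppose that $|w|=\ell$ and $S_w>t$, and let $v$ carry the largest step on the line of $w$. Either this line contains two steps larger than $b/2$, or none of its other steps is killed. In the second case $X_v+U_v>t$.

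Given the first $\ell-j$ generations of the tree, for each $v$ in generation $\ell-j$ the variable $U_v$ is independent of $X_v$ and is distributed as $\hat S_{\ell-j-1}+\hat M_j$. The event $\{X_v+U_v>t\}$ therefore has conditional probability
$$\mathbb E\bar F\big(t-\hat S_{\ell-j-1}-\hat M_j\big)=m^{-n}\,\mathbb EG(\zeta_j).$$
Generation $\ell-j$ has mean size $m^{\ell-j}$, so a union bound gives
$$m^k\,\mathbb P(M_\ell>t)\le n^2m^n\bar F(b/2)^2+\sum_{j<\ell}m^{-j}\,\mathbb EG(\zeta_j).$$

The first term is $O\big(n^2m^{-(2^{1-r}-1)n}\big)$, which is at most $e^{-c\Delta}$ by (4). For the sum, Lemma 1 gives, uniformly in $z\in[-\infty,\infty)$,
$$G(z)\le ae^{z+o(1+L)}+e^{-c\Delta}(1+e^{pz}).$$
Applying (8) with $s=1$ and $s=p$, we obtain
$$m^k\,\mathbb P(M_\ell>t)\le a\rho\,e^{L/2-x+o(1+L)}+e^{-c\Delta+O(1+L)}.$$
The second term is negligible compared with the first, because $1+L=o(\Delta)$. This proves (5).

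### Lower bound

Assume $m^k\ge e^{2\Delta}$ and put $y=b-\Delta/\theta$. By (3), (4) and Lemma 1(a),
$$y>b/2,\qquad m^\ell\bar F(y)=m^{-k}G(\Delta)\longrightarrow0. \tag{9}$$

Condition on the tree. Let $\mathcal A$ be the set of vertices in generations $1,\dots,\ell$ that have a descendant in generation $\ell$, and let $N=|\mathcal A|$. For each $v\in\mathcal A$ choose one such descendant $w(v)$, depending only on the tree. Let $E_v$ be the event that

- $X_v>y$ and $S_{w(v)}>t$;
- all other steps on the line of $w(v)$ are at most $b/2$;
- the steps at the remaining $N-\ell$ vertices of $\mathcal A$ are at most $y$.

Each $E_v$ implies $M_\ell>t$. The events are disjoint, since on $E_v$ the vertex $v$ is the only one in $\mathcal A$ whose step exceeds $y$. By independence of the steps, each has conditional probability
$$(1-\bar F(y))^{N-\ell}\,\mathbb E\bar F\big(\max\{y,\,t-\hat S_{\ell-1}\}\big)=(1-\bar F(y))^{N-\ell}\,m^{-n}\,\mathbb EG(\min\{\Delta,\zeta_0\}).$$
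Summing over $v$ and averaging over the tree gives
$$m^k\,\mathbb P(M_\ell>t)\ge\mathbb E\big[m^{-\ell}N(1-\bar F(y))^N\big]\cdot\mathbb EG(\min\{\Delta,\zeta_0\}). \tag{10}$$

Consider the first factor. Counting $\mathcal A$ generation by generation,
$$\mathbb E[m^{-\ell}N]=\sum_{j<\ell}m^{-j}\,\mathbb P(Z_j>0)\longrightarrow\rho.$$
With (9), this shows that $N\bar F(y)\to0$ in probability, and so $(1-\bar F(y))^N\to1$ in probability. The variables $m^{-\ell}N$ are uniformly integrable, because they are bounded by $m^{-\ell}(Z_1+\dots+Z_\ell)$, which converges in $L^1$ by the Kesten–Stigum theorem. Hence the first factor in (10) tends to $\rho$.

For the second factor, use Lemma 1(a), then Lemma 1(b), and then (7) together with $1+L=o(\Delta)$:
$$
\begin{aligned}
\mathbb EG(\min\{\Delta,\zeta_0\})&\ge ae^{o(1+L)}\,\mathbb E\big[e^{\zeta_0};\,|\zeta_0|\le\Delta\big]\\
&\ge ae^{o(1+L)}\Big(\mathbb Ee^{\zeta_0}-e^{-c\Delta}\big(1+\mathbb Ee^{p\zeta_0}\big)\Big)\\
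&=ae^{L/2-x+o(1+L)}.
\end{aligned}
$$
So (10) matches (5), and the Proposition is proved. ∎

## 5. Proof of the Theorem

Take $k=\lceil2\Delta/\log m\rceil$. Then $k\to\infty$, $k=o(n)$ and $m^k\ge e^{2\Delta}$. Let $T(u)=\mathbb P(M_{n-k}>u)$, and let $\mathcal F_k$ be generated by the tree and the steps up to generation $k$. By the branching property, for every real $t$,
$$\mathbb P(M_n\le t\mid\mathcal F_k)=\prod_{|v|=k}\big(1-T(t-S_v)\big). \tag{11}$$

### Parts (i) and (ii)

Here $L\to L_\infty$, where $L_\infty=0$ if $r<2/3$ and $L_\infty=\sigma^{-2}$ if $r=2/3$. Fix $x\in\mathbb R$ and put
$$t=b+x/\theta,\qquad d=\theta^{-1/2},\qquad \gamma=a\rho\,e^{L_\infty/2-x}.$$
Since $L$ is bounded, $m^k$ is at most a fixed power of $\log n$. By Chebyshev's inequality,
$$\mathbb P\big(|S_v|>d\text{ for some }|v|=k\big)\le m^kk\,\theta\longrightarrow0.$$
Outside this event, the product in (11) lies between $(1-T(t-d))^{Z_k}$ and $(1-T(t+d))^{Z_k}$.

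The Proposition, applied with $x\pm\sqrt\theta$, gives $m^kT(t\pm d)\to\gamma$. Since $m^{-k}Z_k\to W$, both bounds tend to $e^{-\gamma W}$ almost surely. By bounded convergence,
$$\mathbb P(M_n\le t)\longrightarrow\mathbb Ee^{-\gamma W}.$$
On extinction, $W=0$ and $M_n=-\infty$ for large $n$. In the limit, the extinction event thus contributes its probability to each side. Subtracting this and dividing by the survival probability gives
$$\mathbb P^*(M_n\le t)\longrightarrow\mathbb E^*e^{-\gamma W},$$
which is (i) and (ii).

### Part (iii)

Here $L$ grows like a positive power of $n$. Fix $\varepsilon>0$ and put
$$t_\pm=b+\big(\tfrac12\pm\varepsilon\big)n\theta.$$
These levels correspond to $x=(\frac12\pm\varepsilon)L$ in the Proposition.

The bound (5), used with $0$ in place of $k$, gives $\mathbb P(M_n>t_+)\le e^{-\varepsilon L+o(L)}$. This is summable in $n$, so almost surely $M_n\le t_+$ for all large $n$.

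In the other direction, equality in (5) gives
$$T(t_-)=m^{-k}e^{\varepsilon L+o(L)}\ge n^2m^{-k}. \tag{12}$$
For $j\ge2$, let $Z_j'$ be the number of vertices $v$ in generation $j$ with $S_v\ge-j\log j$. By Chebyshev's inequality,
$$\mathbb E\sum_{j\ge2}m^{-j}(Z_j-Z_j')\le\sum_{j\ge2}\frac1{j\log^2j}<\infty.$$
Hence $m^{-j}Z_j'\to W$ almost surely. In particular, $\mathbb P^*$-almost surely, $Z_k'\ge m^k/n$ for all large $n$. By (11) and (12),
$$\mathbb P\big(M_n\le t_--k\log k,\ Z_k'\ge m^k/n\big)\le\big(1-T(t_-)\big)^{m^k/n}\le e^{-n}.$$
The Borel–Cantelli lemma now shows that, $\mathbb P^*$-almost surely,
$$t_--k\log k<M_n\le t_+\qquad\text{for all large }n.$$
Finally, $k\log k=O(n\theta^2\log^2n)=o(n\theta)$. Letting $\varepsilon\downarrow0$ along a sequence, we get $(M_n-b)/(n\theta)\to1/2$, $\mathbb P^*$-almost surely. By (3), this is (iii). ∎
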